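\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\on}{\operatorname}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}\newcommand{\cK}{{\cal K}}\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}\newcommand{\cO}{{\cal O}}\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\on{Sp}}\newcommand{\SO}{\on{SO}}\newcommand{\SL}{\on{SL}}
\newcommand{\GL}{\on{GL}}\newcommand{\PGL}{\on{PGL}}
\newcommand{\Bun}{\on{Bun}}\newcommand{\Bunt}{\widetilde{\on{Bun}}}
\newcommand{\Aut}{\on{Aut}}\newcommand{\Gr}{\on{Gr}}\newcommand{\Sph}{\on{Sph}}
\newcommand{\Rep}{\on{Rep}}\newcommand{\Res}{\on{Res}}\newcommand{\gRes}{\on{gRes}}
\newcommand{\Hom}{\on{Hom}}\newcommand{\End}{\on{End}}\newcommand{\Ext}{\on{Ext}}
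\newcommand{\Sym}{\on{Sym}}\newcommand{\RG}{\on{R\Gamma}}\newcommand{\RHom}{\on{RHom}}
\newcommand{\id}{\on{id}}\newcommand{\ad}{\on{ad}}\newcommand{\D}{\on{D}}
\renewcommand{\H}{{\on{H}}}\newcommand{\pH}{{}^p\H}
\newcommand{\iso}{\;\widetilde\to\;}\newcommand{\wt}{\widetilde}
\newcommand{\la}{\leftarrow}\newcommand{\ra}{\rightarrow}
\newcommand{\Sec}[1]{\bigskip\centerline{\scshape #1}\nopagebreak}
\newcommand{\Par}[1]{\par\medskip\noindent #1\ }
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}
\newtheorem{Th}{Theorem}\newtheorem{Pp}{Proposition}\newtheorem{Lm}{Lemma}
\theoremstyle{definition}\newtheorem{Def}{Definition}

\begin{document}
\title{A short proof of the Hecke property of geometric theta-lifting for $\SO_{2m},\Sp_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lysenko proved that geometric theta-lifting for the dual pair $\SO_{2m},\Sp_{2n}$ intertwines the Hecke functors of the two groups, through a homomorphism of dual groups that involves Arthur's $\SL_2$. We give a shorter proof. One computation on a finite-dimensional lagrangian grassmannian and the branching rule for orthogonal groups determine the Hecke translates of the theta-sheaf. The hard Lefschetz theorem and linear algebra then give the compatibility with tensor products. We also determine exactly when this compatibility persists as the Hecke point runs over the complete curve.
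\end{abstract}

\Sec{1. Introduction}

\Par{1.1} A theorem of Rallis \cite{R} describes the effect of the theta correspondence on unramified Hecke eigenvalues. Its geometric form for $G=\Sp_{2n}$ and $H=\SO_{2m}$ over a curve $X$ is the main result of Lysenko's paper (\cite{Ly}, Theorems~3 and~4). The proof given there glues two Schr\"odinger models by a Fourier transform and establishes the geometric correspondence for $\GL_n,\GL_m$. It reduces to that pair by Jacquet functors and hyperbolic localization. To lift the resulting isomorphism, it uses traces of Frobenius and the classical unramified correspondence.

We give a proof that needs none of these steps. From the theory of the Weil representation we take only the basic properties of the theta-sheaf, listed as (T1)--(T3) below.

\Par{1.2} Here is the plan. Call the two groups $A$ and $B$, so that $\check B\subset\check A$. Both act by Hecke functors on a local theta-sheaf $\Theta$. The Ext groups between the theta-sheaves of two lagrangian lattices begin in degree equal to the distance between the lattices. Suppose first that $\check B=\SO_{a-1}$ and $\check A=\SO_a$. Then an irreducible representation of $\check A\times\check B$ produces a copy of $\Theta$ exactly when its two highest weights interlace. This is the branching rule, and it determines the Hecke translates of $\Theta$ up to isomorphism. Any other pair reduces to this one by adding hyperbolic planes to $B$.

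In general the Hecke translates are not perverse, and they must be split compatibly with convolution. We show that the splitting singled out by a Lefschetz operator has this property. It defines a monoidal functor $\Rep(\check A)\to\Rep(\check B\times\SL_2)$. An elementary rigidity statement identifies this functor with restriction.

\Par{1.3} One point in the statement needs care. In (\cite{Ly}, Section~8.2) the proof is written for a fixed Hecke point $x\in X$. We construct the isomorphisms over all of $X$. We prove the tensor compatibility at every $x$, and in fact over the complement of any one point of $X$. It holds over all of $X$ if $m\in\{n,n+1\}$ or $X$ has genus one. In the remaining cases no choice of isomorphisms is compatible over all of $X$ (Proposition~\ref{sharp}), so the assertion of \cite{Ly} has to be read locally on $X$ there.

\Par{1.4} Several ideas come from \cite{Ly}: the passage to the space of discrete lagrangians, the proof by adjunction and a dimension estimate that $B$ acts freely, and the use of this freeness to produce a monoidal functor. The Ext groups of Lemma~\ref{ext} are analogous to the costalks of the ring object of \cite{BDFRT}, and (\ref{Delta}) is the exponent in the corresponding monopole formula. Adding hyperbolic planes is the classical tower argument of Rallis and Kudla \cite{Ku}. The splitting of Lemma~\ref{normal} is due to Deligne (\cite{D}, see also \cite{dC}). Lemma~\ref{fusion} reflects the description of the derived Satake category in \cite{BF}. We prove all these lemmas directly.

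The closest recent work is that of Mezer \cite{Me}. For $m=n$ and D-modules, it identifies the two local Hecke actions by a direct computation with the standard representation, and goes on to describe the whole local category. Fu \cite{Fu} describes this category for $\GL_n,\GL_m$ by a Slodowy slice and conjectures the same for our pairs. Slodowy slices enter our Section~5 in a more elementary way.

\Par{1.5} The results are stated in Section~2. Section~3 contains the finite-dimensional computation, and Section~4 applies it to the Hecke translates of $\Theta$. Sections~5 and~6 treat the tensor structures. The global statements are derived in Section~7.

\Sec{2. Main results}

\Par{2.1 {\scshape Notation}} We work over an algebraically closed field $k$ of characteristic $p>2$, with $\Qlb$-sheaves, $\ell\ne p$. We omit Tate twists and give ind-schemes their reduced structure. Let $\cL_\psi$ be a nontrivial Artin--Schreier sheaf. Let $X$ be a smooth projective connected curve with canonical bundle $\Omega$.

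For a reductive group $G$ we identify the category $\Sph_G$ of spherical perverse sheaves on $\Gr_G$ with $\Rep(\check G)$, by \cite{MV}. Convolution is written $\star$, the commutativity constraint $\sigma$, and the intersection complex of the orbit $\Gr^\lambda$ is $\cA^\lambda$. Inversion in the loop group, together with $\sigma$, defines a monoidal autoequivalence $\ast$ of $\Sph_G$. It sends each representation to one isomorphic to its dual.

For $\cS\in\Sph_G$ and $K\in\D(X\times\Bun_G)$ let $\cS\star K\in\D(X\times\Bun_G)$ be the Hecke transform. Its fibre at $(x,\cF)$ is the cohomology of $\cS\otimes K$ on the space of modifications of $\cF$ at $x$. The Hecke functors of \cite{Ly} are
$$
\H^\la_G(\cS,K)=\cS\star(\Qlb[1]\boxtimes K),\qquad \H^\ra_G(\cS,K)=\H^\la_G(\ast\cS,K).
$$
A representation $T$ of $\check G\times\Gm$ with weight spaces $T_j$ acts as $\oplus_j T_j[-j]$.

\Par{2.2 {\scshape Theta-lifting}} Let $G_d$ be the symplectic group scheme of $\cO_X^d\oplus\Omega^d$, the form taking values in $\Omega$. Let $\Bunt_{G_d}$ be the gerbe of square roots of the determinant of cohomology on $\Bun_{G_d}$. It carries the theta-sheaf $\Aut$ of \cite{L1}, a sum of two irreducible perverse sheaves.

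Fix $n,m\ge1$. Put $G=G_n$, $H=\SO_{2m}$ and $\Bun_{G,H}=\Bun_G\times\Bun_H$. The map $\tilde\tau:\Bun_{G,H}\to\Bunt_{G_{2nm}}$ sends $(M,V)$ to $M\otimes V$ with the square root
\begin{equation}\label{root}
\cB(M,V)=\det\RG(X,M)^m\otimes\det\RG(X,V)^n\otimes\det\RG(X,\cO)^{-2nm}.
\end{equation}
The theta-kernel $\Aut_{G,H}$ is $\tilde\tau^*\Aut$ shifted by the relative dimension of $\tilde\tau$. Writing $p_G,p_H$ for the projections of $\Bun_{G,H}$, one sets
$$
F_G(K)=p_{G!}(\Aut_{G,H}\otimes p_H^*K)[-\dim\Bun_H],
$$
and defines $F_H$ symmetrically.

\Par{2.3 {\scshape Statements}} Put
$$
(A,B,r)=(G,H,n-m)\ \mbox{ if } m\le n,\qquad (A,B,r)=(H,G,m-n-1)\ \mbox{ if } m>n.
$$
Then $\check A=\SO(W)$ and $\check B=\SO(W_1)$ for an orthogonal sum $W=W_1\oplus W_2$ with $\dim W_1\ge2$ and $\dim W_2=2r+1$. Let $\PGL_2\to\SO(W_2)$ be the irreducible representation. Set $\Gamma=\check B\times\PGL_2$, and let $\Res:\Rep(\check A)\to\Rep(\Gamma)$ be the restriction. Passing to the diagonal torus of $\SL_2$ gives the homomorphism $\kappa:\check B\times\Gm\to\check A$ and the restriction functor $\gRes^\kappa$ of \cite{Ly}.

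Each statement below provides isomorphisms $\alpha_\cS$ indexed by $\cS\in\Sph_A$. Apply two Hecke functors at the same point $x$, which varies in $X'\subset X$. We say that $\alpha$ is {\it compatible with the tensor structures over $X'$} if $\alpha_{\cS\star\cS'}$ agrees there with $\alpha_{\cS'}$ followed by $\alpha_\cS$. This is the diagram of (\cite{Ly}, Remark~1).

\begin{Th}\label{lift}
There are isomorphisms, functorial in $\cS\in\Sph_A$ and $K\in\D(\Bun_B)$,
\begin{align*}
\H^\la_G(\cS,F_G(K))&\iso(\id\boxtimes F_G)(\H^\la_H(\gRes^\kappa(\cS),K))&&\mbox{if } m\le n,\\
\H^\la_H(\cS,F_H(K))&\iso(\id\boxtimes F_H)(\H^\ra_G(\gRes^\kappa(\ast\cS),K))&&\mbox{if } m>n
\end{align*}
in $\D(X\times\Bun_A)$. They are compatible with the tensor structures over every open subset $X'\ne X$, in particular at every point of $X$. If $r=0$ or $X$ has genus one, they are compatible over $X$.
\end{Th}

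This follows from the corresponding property of the kernel.

\begin{Th}\label{kernel}
There are isomorphisms in $\D(X\times\Bun_{G,H})$, functorial in $\cS\in\Sph_A$,
\begin{align*}
\H^\la_G(\cS,\Aut_{G,H})&\iso\H^\la_H(\ast\gRes^\kappa(\cS),\Aut_{G,H})&&\mbox{if } m\le n,\\
\H^\la_H(\cS,\Aut_{G,H})&\iso\H^\la_G(\gRes^\kappa(\ast\cS),\Aut_{G,H})&&\mbox{if } m>n,
\end{align*}
with the same compatibilities as in Theorem~\ref{lift}.
\end{Th}

The next result shows that the restriction on $X'$ is necessary. It is not used in the proofs of the theorems.

\begin{Pp}\label{sharp}
If $r>0$ and the genus of $X$ is not one, then functorial isomorphisms as in Theorem~\ref{lift} or~\ref{kernel} are never compatible with the tensor structures over all of $X$.
\end{Pp}

\Par{2.4 {\scshape Standard results}} Besides Tannaka duality we use the following.

\smallskip\noindent(S1) The orbits in $\Gr_{G\times H}$ have even dimension and connected stabilizers. For $\mu<\lambda$ the $!$-restriction of $\cA^\lambda$ to $\Gr^\mu$ lies in degrees $\ge2-\dim\Gr^\mu$, by parity vanishing.

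\smallskip\noindent(S2) Let $P$ be a parabolic subgroup of a reductive group, with Levi quotient $L$, and let $\Gr_P^\nu$ be a connected component of $\Gr_P$. For a spherical perverse sheaf $T$, the $!$-direct image of $T|_{\Gr_P^\nu}$ on $\Gr_L$ is $T_\nu[-\langle\nu,2\check\rho-2\check\rho_L\rangle]$. Here $T_\nu$ is the part of $T|_{\check L}$ with central character $\nu$ (\cite{BD}, 5.3.27--5.3.30; \cite{BG}, Section~4.3).

\smallskip\noindent(S3) Let $K$ be the direct image of a pure perverse sheaf under a projective map, and $y$ a relatively ample class. Then each $\pH^j(K)$ is semisimple, and $y^j:\pH^{-j}(K)\to\pH^j(K)$ is an isomorphism (\cite{BBD}, 5.3.8, 5.4.10). In any triangulated category with a t-structure, a bounded object $K$ with such a map $y:K\to K[2]$ is the sum of its shifted cohomology objects \cite{D}.

\smallskip\noindent(S4) The irreducible $\SO_a$-module of highest weight $\lambda$ is multiplicity free under $\SO_{a-1}$. The highest weight $\mu$ occurs in it if and only if $|\lambda_1|\ge|\mu_1|\ge|\lambda_2|\ge|\mu_2|\ge\cdots$ (\cite{GW}, Section~8.1).

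\smallskip\noindent(S5) For an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak{gl}_N(\Qlb)$, the only conjugate of $e$ in the slice $e+\ker\ad f$ is $e$ itself (\cite{S}, Section~7.4).

\Sec{3. Theta-sheaves on a lagrangian grassmannian}

\Par{3.1} Let $E$ be a finite-dimensional symplectic space and $\cL(E)$ its lagrangian grassmannian. Consider the stack of triples $(R,\Lambda,\cB)$, where $R,\Lambda\in\cL(E)$ and $\cB$ is a square root of $\det R\otimes\det\Lambda$. On the stratum $\dim(R\cap\Lambda)=i$ the line $\det(R\cap\Lambda)$ is another square root. Comparing the two gives a double cover, with sign local system $\epsilon_i$.

Let $\theta^+$ and $\theta^-$ be the intersection complexes extending $\epsilon_0$ and $\epsilon_1[-1]$, and put $\theta=\theta^+\oplus\theta^-$. Thus $\theta$ is perverse and self-dual after a shift by the dimension of the stack. We write $\theta(R,\Lambda)$ for its pull-back to any family of triples, leaving $\cB$ implicit. By (\cite{L1}, Section~4) and (\cite{LL}, Section~3.2) it has the following properties.

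\smallskip\noindent(T1) The restriction of $\theta$ to the $i$-th stratum is $\epsilon_i[-i]$. It comes from $\theta^+$ for even $i$ and from $\theta^-$ for odd $i$.

\smallskip\noindent(T2) A lagrangian transversal to $R$ and $\Lambda$ presents $R$ as the graph of a quadratic form $q$ on $\Lambda$, and makes $\det\Lambda$ a square root of $\det R\otimes\det\Lambda$. In families of such data, $\theta(R,\Lambda)\simeq\RG_c(\Lambda,q^*\cL_\psi)[\dim\Lambda]$.

\smallskip
For an isotropic subspace $I$, the {\it reduction} $R_I$ is the image of $R\cap I^\perp$ in $I^\perp/I$.

\begin{Lm}\label{reduce}
In a family where $I\subset\Lambda$ and $R\cap I$ has constant dimension $j$, one has
$$
\theta(R,\Lambda)\simeq\theta(R_I,\Lambda/I)[-j],
$$
the square root on the right being $\cB\otimes\det(R\cap I)^{-1}$. For even $j$ this respects $\theta^\pm$. The same holds with $R$ and $\Lambda$ exchanged.
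\end{Lm}
\begin{proof}
It suffices to treat the universal family. There reduction is a smooth map, so both summands on the right are shifted intersection complexes.

Locally on the base, choose a complement $R_1$ to $R\cap I^\perp$ in $R$, and an isotropic complement $I'\supset R_1$ to $I^\perp$ in $E$. Then $R$ and $\Lambda$ meet $I\oplus I'$ in the lagrangians $(R\cap I)\oplus R_1$ and $I$. So both split along $I\oplus I'$ and its orthogonal complement. By (T2) and the K\"unneth formula, the two sides are locally isomorphic, summand by summand. Hence the summands on the left are also intersection complexes. They extend local systems on the loci $\dim(R\cap\Lambda)=j$ and $j+1$, and there (T1) identifies the two sides.
\end{proof}

\Par{3.2} Fix $\Lambda,\Lambda'\in\cL(E)$, with $E\ne0$, and put $d=\dim\Lambda/(\Lambda\cap\Lambda')$. Twisting by $\det(\Lambda/\Lambda\cap\Lambda')$ identifies the corresponding two gerbes over $\cL(E)$. So $\theta_\Lambda=\theta(\cdot,\Lambda)$ and $\theta_{\Lambda'}$ live on the same gerbe $\wt\cL(E)$.

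\begin{Lm}\label{ext}
If $d$ is even, then $\Ext^p(\theta^\pm_\Lambda,\theta^\pm_{\Lambda'})$ is zero for $p<d$ and one-dimensional for $p=d$.
\end{Lm}
\begin{proof}
Put $l=\dim\cL(E)$. The complex $\theta_\Lambda\otimes\theta_{\Lambda'}$ descends to $\cL(E)$, and our group is dual to $\H_c^{2l-p}(\cL(E),\theta^\pm_\Lambda\otimes\theta^\pm_{\Lambda'})$. The stabilizer $Q$ of $(\Lambda,\Lambda')$ in $\Sp(E)$ is an intersection of two parabolic subgroups, so it is connected and acts trivially on cohomology. As $d$ is even, $-1\in Q$ acts on $\theta^\pm_\Lambda\otimes\theta^\mp_{\Lambda'}$ by $-1$, by (T1). This complex therefore has no cohomology, and we may work with $\theta^\pm_\Lambda\otimes\theta_{\Lambda'}$.

The stratum $\dim(R\cap\Lambda)=i$ has codimension $i(i+1)/2$. It maps to the grassmannian of $i$-planes in $\Lambda$ by $R\mapsto I=R\cap\Lambda$. The fibre $Y_I$ is the affine space of lagrangians in $I^\perp/I$ transversal to $\Lambda/I$. Double covers of $Y_I$ are trivial, so square roots may be ignored on it, and $\theta_\Lambda$ restricts to $\Qlb[-i]$.

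To compute $\theta_{\Lambda'}$ on $Y_I$, put $j=\dim(I\cap\Lambda')$. Apply Lemma~\ref{reduce} first to $I\subset R$, and then to the image of $\Lambda\cap\Lambda'$ in $\Lambda'_I$, which meets $R/I$ trivially. We arrive at lagrangians of dimension $d'=d-i+j$, and the reduction of $\Lambda$ is transversal to those of $R$ and $\Lambda'$. By (T2),
$$
\theta(R,\Lambda')\simeq\RG_c(\A^{d'},q_R^*\cL_\psi)[d'-j],
$$
where $R\mapsto q_R$ is an affine map from $Y_I$ onto the space of all quadratic forms on $\A^{d'}$. Integrating over $R$ first leaves only the origin of $\A^{d'}$. So $\RG_c(Y_I,\theta_\Lambda\otimes\theta_{\Lambda'})$ is a line in degree $2\dim Y_I+2i-d$.

It follows that the $i$-th stratum contributes in degrees at most $2l-d-i(i-1)$. For $i\ge2$ this is at most $2l-d-2$, so these strata do not affect degrees $\ge 2l-d$. The stratum $i=0$ gives a line in degree $2l-d$, which settles the sign $+$. The stratum $i=1$ gives the top cohomology of $\mathbb P(\Lambda)$ with coefficients in a $Q$-equivariant sheaf of rank one. Now $Q$ has an open orbit in $\mathbb P(\Lambda)$, and its stabilizers are again intersections of two parabolic subgroups. The sheaf is thus constant on that orbit, and its top cohomology is a line.
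\end{proof}

\Sec{4. Hecke translates of the local theta-sheaf}

\Par{4.1} Let $\cO=k[[t]]\subset F=k((t))$. Let $M=\cO^n\oplus(\cO\,dt)^n$ and $V=\cO^{2m}$ be the standard lattices of $G$ and $H$, and put $\Lambda=M\otimes V$. The residue makes $\Lambda(F)$ a symplectic space over $k$. Put $E_N=t^{-N}\Lambda/t^N\Lambda$.

Following \cite{LL}, let $\cL$ be the scheme of discrete lagrangians $R\subset\Lambda(F)$. It is the union of the open sets $\cL_N$ given by $R\cap t^N\Lambda=0$. The reduction map $\cL_N\to\cL(E_N)$ is a projective limit of fibrations in affine spaces, so pull-back along it is fully faithful. Let $\wt\cL$ be the gerbe of square roots of the determinant of the complex $R\oplus\Lambda\to\Lambda(F)$. By Lemma~\ref{reduce} with $j=0$, the pull-backs of $\theta^\pm(\cdot,\Lambda/t^N\Lambda)$ glue to complexes $\Theta^\pm$ on $\wt\cL$.

Let $\Aut^0\cO$ be the group of automorphisms of the pointed formal disc. The complexes $\Theta^\pm$ descend to
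$$
\cZ=\wt\cL\,/\,\big((G\times H)(\cO)\rtimes\Aut^0\cO\big).
$$
As in \cite{LL}, complexes on $\cZ$ are compatible systems over the open sets $\cL_N$, each coming from a quotient of finite type. We normalize the perverse t-structures so that the constant sheaf is perverse. Then $\Theta^\pm$ are perverse. Let $\cZ^\circ\to\cZ$ be the $\Gm$-torsor of trivializations of the cotangent line of the disc, and $\hbar\in\H^2(\cZ)$ its Chern class. All the groups involved are connected, so perverse sheaves on $\cZ$ have the same Hom groups on $\cZ$, $\cZ^\circ$ and $\wt\cL$.

\Par{4.2} For $g\in(G\times H)(F)$ form the relative determinant
$$
\cN_g=\det(gM:M)^m\otimes\det(gV:V)^n.
$$
A basis of $V$ identifies $\det(gM\otimes V:M\otimes V)$ with $\det(gM:M)^{2m}$. This does not depend on the basis, because $gM$ has relative dimension zero with respect to $M$. The same applies to the other factor, and we get $\cN_g^2\simeq\det(g\Lambda:\Lambda)$. The order in which the two factors are treated does not matter: the discrepancy is an invertible function on $\Gr_G\times\Gr_H$ equal to $1$ on $\{1\}\times\Gr_H$, and $\Gr_G$ is connected and ind-proper. Hence the isomorphism is multiplicative in $g$, and the rule $g^{-1}(R,\cB)=(g^{-1}R,\cB\otimes\cN_g)$ is an action on $\wt\cL$.

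So $\Sph_{G\times H}$, and the equivariant derived category of $\Gr_{G\times H}$ containing it, act on $\D(\cZ)$ by
$$
(\cS\star K)(z)=\RG\big(\Gr_{G\times H},\,\cS(g)\otimes K(g^{-1}z)\big).
$$
Dual representations act by adjoint functors. From now on we fix a sign and write $\Theta=\Theta^\pm$. For $T\in\Rep(\Gamma)$ put $T\star\Theta=\oplus_j\,T_j\star\Theta[-j]$, where $T_j\in\Sph_B$ is the weight space for the torus of $\SL_2$. Only even $j$ occur, so no sign conventions are needed. The local result is the following.

\begin{Th}\label{local}
There are isomorphisms $\alpha_\cS:\cS\star\Theta\iso\Res(\cS)\star\Theta$ on $\cZ$, functorial in $\cS\in\Sph_A$, whose pull-backs to $\cZ^\circ$ are compatible with the tensor structures.
\end{Th}

The proof is completed in Section~6.2.

\Par{4.3} Let $\cS\in\Sph_{G\times H}$, and take $N$ so large that $t^N\Lambda\subset g\Lambda$ on the support of $\cS$. By Lemma~\ref{reduce} with $j=0$, over $\cL_N$ the complex $\cS\star\Theta$ is the pull-back of the complex
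\begin{equation}\label{finite}
R\mapsto\RG\big(\Gr_{G\times H},\,\cS(g)\otimes\theta^\pm(R,g\Lambda/t^N\Lambda)\big)
\end{equation}
on $\wt\cL(E_N)$. Since $\Sp(E_N)$ is transitive on lagrangians, the integrand is, locally over the support of $\cS$, the external product of $\cS$ and $\theta^\pm(\cdot,\Lambda/t^N\Lambda)$. It is therefore a pure perverse sheaf, and (S3) applies to $\cS\star\Theta$.

\begin{Pp}\label{tempered}
1) The functor $T\mapsto T\star\Theta$ on $\Sph_B$ is fully faithful and takes values in semisimple perverse sheaves.\\
2) If $r=0$, then $\cS\star\Theta\simeq(\cS|_{\check B})\star\Theta$ for every $\cS\in\Sph_A$.
\end{Pp}
\begin{proof}
We treat both parts together. Put $J=B$ in 1) and $J=A\times B$ in 2), and embed $\check B$ diagonally in $\check J$. We will show that for $\cS,\cS'\in\Rep(\check J)$ the complex $\cS\star\Theta$ is perverse and
\begin{equation}\label{hom}
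\dim\Hom(\cS\star\Theta,\cS'\star\Theta)=\dim\Hom_{\check B}(\cS,\cS').
\end{equation}

\Step1 Let $\lambda=(a_1,\ldots,a_n;b_1,\ldots,b_m)$ be a dominant coweight of $G\times H$. For $s\ge1$ let $p_s$ be the number of $i$ with $a_i\ge s$, and $q_s$ the number of $j$ with $|b_j|\ge s$. The weights of $\lambda$ on $M\otimes V$ are $\pm a_i\pm b_j$. So the distance $d(\lambda)=\dim\Lambda/(\Lambda\cap t^\lambda\Lambda)$ is the even number
$$
d(\lambda)=2\sum_{i,j}\max(a_i,|b_j|)=2\sum_s(mp_s+nq_s-p_sq_s),
$$
while $\dim\Gr^\lambda=\sum_s\big(p_s(2n+1-p_s)+q_s(2m-1-q_s)\big)$. Put $\delta_s=p_s-q_s$ if $A=G$, and $\delta_s=q_s-p_s$ if $A=H$. Subtracting, we get
\begin{equation}\label{Delta}
\Delta(\lambda):=d(\lambda)-\dim\Gr^\lambda=\sum_{s\ge1}\delta_s(\delta_s-2r-1).
\end{equation}
For a coweight of $B$ all $\delta_s\le0$, so $\Delta(\lambda)>0$ unless $\lambda=0$. If $r=0$, then $\Delta(\lambda)\ge0$ for every $\lambda$. Equality then means that every $\delta_s$ is $0$ or $1$, which is the interlacing condition of (S4). In both cases, therefore, $\Delta\ge0$ on the coweights of $J$, and $\dim(\cA^\lambda)^{\check B}$ is $1$ if $\Delta(\lambda)=0$ and $0$ otherwise.

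\Step2 We compute $\RHom(\Theta,\cA^\lambda\star\Theta)$ on $\wt\cL(E_N)$ for large $N$, using (\ref{finite}). Filter by the $!$-restrictions to the orbits $\Gr^\mu$. By the local product structure, the piece indexed by $\mu$ is the cohomology of $\Gr^\mu$ with coefficients in a tensor product of two equivariant complexes. One is the $!$-restriction of $\cA^\lambda$. The other has fibre $\RHom(\theta^\pm_\Lambda,\theta^\pm_{t^\mu\Lambda})$. Their cohomology sheaves are constant, as the stabilizers are connected.

By Lemma~\ref{ext} and (S1), an orbit $\mu<\lambda$ contributes in degrees $\ge\Delta(\mu)+2\ge2$. The contribution of the open orbit begins with a line in degree $\Delta(\lambda)$. By Step~1, for any $\cS\in\Rep(\check J)$ and large $N$,
\begin{equation}\label{level}
\Ext^{<0}(\Theta,\cS\star\Theta)=0,\qquad\dim\Hom(\Theta,\cS\star\Theta)=\dim\cS^{\check B}\qquad\mbox{over }\cL_N.
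\end{equation}

\Step3 The vanishing in (\ref{level}) passes to the union over $N$ and to the quotient $\cZ$. By adjunction, $\cS\star\Theta$ has no endomorphisms of negative degree. If its highest perverse degree were $j>0$, the isomorphism $\pH^j\simeq\pH^{-j}$ of (S3) would give one of degree $-2j$. So $\cS\star\Theta$ is perverse, and it is semisimple by (S3).

For semisimple perverse sheaves, restriction to an open set is surjective on Hom groups. The Hom groups in (\ref{level}) have constant dimension, so they stabilize, and (\ref{level}) holds on $\cZ$. Adjunction now gives (\ref{hom}).

Part 1) follows at once. In 2), let $k_i$ and $k_i'$ be the multiplicities of the simple perverse sheaves in $\cS\star\Theta$ and in $(\cS|_{\check B})\star\Theta$. By (\ref{hom}), $\sum k_i^2=\sum k_ik_i'=\sum k_i'^2$. Hence $k_i=k_i'$ for all $i$.
\end{proof}

\Par{4.4} We pass to arbitrary $r$ by enlarging $B$.

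\begin{Pp}\label{objects}
For $\cS\in\Sph_A$ and $j\in\ZZ$ one has $\pH^j(\cS\star\Theta)\simeq\Res(\cS)_j\star\Theta$.
\end{Pp}
\begin{proof}
Add $r$ hyperbolic planes to the standard representation of $B$. This gives a group $B'$ such that Proposition~\ref{tempered}, part 2), applies to $(A,B')$. We mark the objects attached to this pair by a prime. Let $P\subset B'$ be the standard parabolic subgroup with Levi quotient $B\times\Gm^r$, and let $w$ be the rank of the standard lattice of $A$, an even number. Then $\Lambda'=U\oplus\Lambda\oplus U^\vee$, where $U$ is isotropic of rank $rw$ and stable under $A\times P$. Put $U_N=t^{-N}U/t^NU$ and define
$$
\iota:\wt\cL(E_N)\to\wt\cL(E'_N),\qquad R\mapsto R\oplus U_N.
$$

For $\nu\in\ZZ^r$ let $Y_\nu\subset\Gr_A\times\Gr_P^\nu$ be the locus where $t^N\Lambda'\subset g\Lambda'$. Write $\bar g$ for the image of $g\in Y_\nu$ in $\Gr_{A\times B}$. The lagrangian $g\Lambda'/t^N\Lambda'$ meets $U_N$ in dimension $w(rN-\sum\nu_i)$, and its reduction by $U_N$ is $\bar g\Lambda/t^N\Lambda$. Lemma~\ref{reduce} gives, on $\wt\cL(E_N)\times Y_\nu$,
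\begin{equation}\label{tower}
\theta^\pm(R\oplus U_N,\,g\Lambda'/t^N\Lambda')[wrN]\simeq\theta^\pm(R,\,\bar g\Lambda/t^N\Lambda)\big[w\textstyle\sum\nu_i\big].
\end{equation}
A priori the square root on the right differs from the one in (\ref{finite}) by a double cover of $\cL(E_N)\times Y_\nu$. But a central cocharacter of the Levi subgroup contracts $Y_\nu$ onto a finite union of Schubert varieties. A projective variety paved by affine spaces has no nontrivial double covers, so the cover is trivial.

Put $T=\cS|_{\check B'}$ and apply $\iota^*[wrN]$ to an isomorphism $\cS\star\Theta'\simeq T\star\Theta'$, both sides being given by (\ref{finite}). By (\ref{tower}) the left side becomes $\cS\star\Theta$. Filter the right side by the strata $\Gr_P^\nu$. The shift in (S2) is $-\sum_i(w-2i)\nu_i$, for either type of $B'$. So the graded pieces are
$$
T_\nu\star\Theta\,[2\nu_1+4\nu_2+\cdots+2r\nu_r].
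$$
These are perverse sheaves placed in even degrees, so all connecting maps in perverse cohomology vanish. Since $\pH^j(\cS\star\Theta)$ is semisimple, it is the sum of the $T_\nu\star\Theta$ with $\sum2i\nu_i=-j$. This holds for all large $N$, hence on $\cZ$. Finally, the dual of $\Gm^r$ is a maximal torus of $\SO(W_2)$, and its cocharacter $-(2,4,\ldots,2r)$ is conjugate to the torus of the principal $\SL_2$.
\end{proof}

\Sec{5. Splitting by the Lefschetz operator}

\Par{5.1} The ample determinant line bundle on $\Gr_A$ is equivariant under $A(\cO)\rtimes\Aut^0\cO$. Its Chern class gives maps $y_\cS:\cS\to\cS[2]$, functorial in $\cS\in\Sph_A$. Relative determinants are multiplicative, so
\begin{equation}\label{leibniz}
y_{\cS\star\cS'}=y_\cS\star1+1\star y_{\cS'}.
\end{equation}

\begin{Lm}\label{fusion}
There is $C\in\End(\cS\star\cS')$ such that $\sigma^{-1}(y_{\cS'}\star1)\sigma=1\star y_{\cS'}+\hbar C$.
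\end{Lm}
\begin{proof}
We may replace the group by its Levi subgroup $A\rtimes\Gm$. Recall the construction of $\sigma$ by fusion (\cite{MV}, Section~5); no sign correction occurs, as all orbits have even dimension. On the grassmannian of modifications at $0$ and at a variable point $z\in\A^1$ there is a complex $\cF$, locally acyclic over $\A^1$ and equal to $\cS\boxtimes\cS'$ for $z\ne0$. It is the direct image from either of two convolution spaces, which differ by the order of the modifications. Restricting to the fibre $i$ over $z=0$ gives $\sigma$. All of this is equivariant, with $\Gm$ acting on $\A^1$ by dilations.

On each convolution space take the determinant of the modification at $z$. Their Chern classes give two maps $\cF\to\cF[2]$ that agree for $z\ne0$. So their difference factors through $i_*i^!\cF[2]$. By local acyclicity $i^!\cF[2]\simeq i^*\cF$, and the natural map from it to $i^*\cF[2]$ is the Euler class $\pm\hbar$ of the origin in $\A^1$.
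\end{proof}

\Par{5.2} In this subsection we work on either $\cZ$ or $\cZ^\circ$. Let $T,T'\in\Rep(\Gamma)$. The space $\Ext^*(T\star\Theta,T'\star\Theta)$ is the sum of the spaces $\Ext^i(T_j\star\Theta,T'_{j'}\star\Theta)$. We say that this summand has {\it order} $i$ and {\it weight} $j'-j$. Its cohomological degree is the sum of the two. By Proposition~\ref{tempered}, orders are nonnegative and the part of order zero is $\Hom_{\check B}(T,T')$.

In particular the standard triple $(e,h,f)$ of $\mathfrak{sl}_2$ gives elements of order zero in the algebra $\Ext^*(T\star\Theta,T\star\Theta)$. Under the adjoint action, the part of any given order is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. Therefore:

\smallskip\noindent(a) it is the direct sum of the image of $\ad e$ and the kernel of $\ad f$;

\noindent(b) the kernel of $\ad e$ has no negative weights.

\begin{Def}
A {\it normal form} of $\cS\in\Sph_A$ is a representation $T\in\Rep(\Gamma)$ with an isomorphism $\alpha:\cS\star\Theta\iso T\star\Theta$, such that $\alpha y_\cS\alpha^{-1}-e$ has no component of order zero and commutes with $f$.
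\end{Def}

\begin{Lm}\label{normal}
Every $\cS$ has a normal form, with $T\simeq\Res(\cS)$. Any two normal forms differ by a unique isomorphism in $\Rep(\Gamma)$.
\end{Lm}
\begin{proof}
Write $\pH^j(\cS\star\Theta)=T_j\star\Theta$ as in Proposition~\ref{objects}. Then $y_\cS$ induces $\check B$-linear maps $e:T_j\to T_{j+2}$. By hard Lefschetz they make $T=\oplus T_j$ a representation of $\Gamma$, and it has the same character as $\Res(\cS)$. By (S3) there is an isomorphism $\alpha$ inducing the identity on perverse cohomology. Expand $\alpha y_\cS\alpha^{-1}=e+y_1+y_2+\cdots$ by order.

Let $u$ have order $i>0$ and weight $-i$. Replacing $\alpha$ by $(1+u)\alpha$ adds $[u,e]$ to $y_i$ and does not change the lower terms. By (a) we can arrange $[f,y_i]=0$ for $i=1,2,\ldots$ in turn. The process stops because the weights are bounded.

Given two normal forms, let $\phi=\alpha'\alpha^{-1}$. Its part of order zero intertwines $h$ and $e$, so it is an isomorphism of $\Gamma$-modules, and we may assume it is $1$. Suppose $\phi\ne1$, and let $u$ be the lowest term of $\phi-1$. Comparing the two normal forms shows that $[u,e]$ commutes with $f$. Then $[u,e]=0$ by (a), and $u=0$ by (b), a contradiction.
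\end{proof}

\Par{5.3} Normal forms are stable under convolution once $\hbar=0$.

\begin{Pp}\label{mult}
Let $(T,\alpha)$ and $(T',\alpha')$ be normal forms of $\cS$ and $\cS'$ on $\cZ^\circ$. Then the composition
$$
\beta:\ \cS\star\cS'\star\Theta\stackrel{\alpha'}{\longrightarrow}\cS\star T'\star\Theta= T'\star\cS\star\Theta\stackrel{\alpha}{\longrightarrow}T'\star T\star\Theta=(T\otimes T')\star\Theta
$$
is a normal form of $\cS\star\cS'$.
\end{Pp}
\begin{proof}
Put $y=y_\cS\star1$ and $y'=1\star y_{\cS'}$. Let $(e,h,f)$ and $(e',h',f')$ be the commuting triples acting on the two factors of $T\otimes T'$. Write $y_\beta=\beta y\beta^{-1}$, and similarly for other conjugates. The operator $y_\beta$ is obtained from $\alpha y_\cS\alpha^{-1}$ by applying the functor $T'\star$. The operator $y'_\beta$ is obtained from $\alpha'y_{\cS'}\alpha'^{-1}$ by applying $\cS\star$ and conjugating by $\alpha$, and these operations preserve $e'$ and $f'$. Thus:

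\smallskip\noindent(i) $y_\beta-e$ has no term of order zero and commutes with $f$ and $f'$; and $y'_\beta-e'$ commutes with $f'$.

\smallskip\noindent Perform the same construction for $\cS'\star\cS$, and transport it by the commutativity constraints. This gives a second isomorphism $\gamma:\cS\star\cS'\star\Theta\iso(T\otimes T')\star\Theta$. Since $\hbar=0$ on $\cZ^\circ$, Lemma~\ref{fusion} yields the symmetric statement:

\smallskip\noindent(ii) $y'_\gamma-e'$ has no term of order zero and commutes with $f$ and $f'$; and $y_\gamma-e$ commutes with $f$.

\smallskip
Let $\phi=\gamma\beta^{-1}$, and let $\phi_0\in\GL(T\otimes T')$ be its part of order zero. The part of order zero of $y_\gamma$ is $\phi_0e\phi_0^{-1}$, by (i). It lies in $e+\ker\ad f$ by (ii), so it equals $e$ by (S5). In the same way $\phi_0$ commutes with $e'$. By (b), the weights of $\phi_0$ for $h$ and for $h'$ are nonnegative. Their sum is zero, since $\phi_0$ has degree zero. So both vanish, and $\phi_0$ commutes with both triples. Replacing $\gamma$ by $\phi_0^{-1}\gamma$ preserves (ii), and we may assume $\phi_0=1$.

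Suppose $\phi\ne1$, and let $u$ be the lowest term of $\phi-1$. Comparing $y_\gamma$ with $y_\beta$ shows that $[u,e]$ commutes with $f$, so $[u,e]=0$ by (a). Likewise $[u,e']=0$. But $u$ has negative weight for $h+h'$, which contradicts (b) for the diagonal triple.

So $\gamma=\beta$. By (i) and (ii), $(y+y')_\beta-(e+e')$ has no term of order zero and commutes with $f+f'$. In view of (\ref{leibniz}), this is the assertion.
\end{proof}

\Sec{6. Rigidity of the restriction functor}

\Par{6.1} The last ingredient is linear algebra.

\begin{Pp}\label{rigid}
Let $\Phi:\Rep(\check A)\to\Rep(\Gamma)$ be a linear monoidal functor, not assumed symmetric. If $\Phi(\cS)\simeq\Res(\cS)$ for every $\cS$, then $\Phi\simeq\Res$ as monoidal functors.
\end{Pp}
\begin{proof}
\Step1 Identify $\Phi(W)$ with $W=W_1\oplus W_2$. Apply $\Phi$ to the bilinear form on $W$, to its inverse, and to the flip $\sigma$ of $W\otimes W$. We get an invariant nondegenerate form $b$, its inverse $c\in W\otimes W$, and an involution $s$. They satisfy $b(c)=\dim W$ and $s(c)=c$. Our aim is to show that $s=\sigma$.

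The spaces $W_1$ and $W_2$ are orthogonal for $b$. Moreover $b$ is symmetric. This follows from Schur's lemma unless $\dim W_1=2$. In that case choose weight vectors $u_\pm\in W_1$ with $b(u_+,u_-)=1$, and put $q=b(u_-,u_+)$. Then $b(c)=q+q^{-1}+\dim W_2$, so $q=1$.

The identity $\sigma=(1\otimes1\otimes b)(1\otimes\sigma\otimes1)(c\otimes1\otimes1)$ holds for any symmetric form. Being true in $\Rep(\check A)$, it also holds with $s$ in place of $\sigma$. Pair $v\otimes v'$ with $v_3\otimes v_4$ by $b(v',v_3)b(v,v_4)$. The two identities then say that the $\Gamma$-invariant form
$$
D(v_1,v_2,v_3,v_4)=\langle(s-\sigma)(v_1\otimes v_2),\,v_3\otimes v_4\rangle
$$
is invariant under cyclic permutations of its arguments.

\Step2 We claim that $s=\sigma$ on $\Sym^2W_1\oplus\Sym^2W_2$. The eigenspaces of $s$ are isomorphic to $\Sym^2W$ and $\wedge^2W$ as $\Gamma$-modules. So $s=\sigma=1$ on every isotypic component of $W\otimes W$ that does not meet $\wedge^2W$. No nontrivial constituent of $\Sym^2W_1$ occurs in $\wedge^2W$, by highest weights. The same holds for $\Sym^2W_2$, by the Clebsch--Gordan formula. The trivial representation occurs in $\wedge^2W$ only if $\dim W_1=2$, so only this case remains.

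In this case $D$ vanishes when two cyclically adjacent arguments both equal $u_+$ or both equal $u_-$. Put $z=D(u_+,u_-,u_+,u_-)$. Define $x_\pm$ by $D(u_\pm,u_\mp,w,w')=x_\pm b(w,w')$ for $w,w'\in W_2$. The relation $(s-\sigma)(c)=0$ gives $z+(2r+1)x_\pm=0$. The trace of $s-\sigma$ on the weight space $(u_+\otimes W_2)\oplus(W_2\otimes u_+)$ is $(2r+1)(x_++x_-)$. It vanishes, because $s$ and $\sigma$ have isomorphic eigenspaces. Thus $x_\pm=z=0$, and $s-\sigma$ kills $W_1\otimes W_1$. It also kills $c$, hence the invariant line in $\Sym^2W_2$. This proves the claim.

\Step3 By Step~2, $D$ is skew-symmetric in two cyclically adjacent arguments taken from the same $W_i$. We go through the components of $D$.

If all four arguments lie in one $W_i$, then $D$ is alternating and cyclically invariant, hence zero. The components with exactly one argument in $W_1$ vanish, since $W_1$ has no $\check B$-invariants. The component on $W_1\times W_1\times W_2\times W_2$ vanishes, since $\wedge^2W_2$ has no $\PGL_2$-invariants.

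The component on $W_1\times W_1\times W_1\times W_2$ is an invariant in $\wedge^3W_1\otimes W_2$. It vanishes unless $\dim W_1=3$ and $W_2$ is spanned by a unit vector $w$. In that case write it as $a\,b(u_1\times u_2,u_3)$, using the cross product. By cyclic invariance,
$$
s(u_1\otimes u_2)=u_2\otimes u_1+a(v\otimes w+w\otimes v),\qquad v=u_1\times u_2,
$$
and $\langle(s^2-1)(u_1\otimes u_2),u_3\otimes u_4\rangle=2a^2\,b(v,u_3\times u_4)$. Since $s^2=1$, we get $a=0$.

The only component left is $D(u,w,u',w')$ with $u,u'\in W_1$ and $w,w'\in W_2$. By $\Gamma$-invariance and cyclic invariance it is a multiple of $b(u,u')b(w,w')$. Hence $s=\sigma$ on each $W_i\otimes W_i$, and $s=\varepsilon\sigma$ on the mixed terms, where $\varepsilon^2=1$.

\Step4 Let $\omega\in W^{\otimes\dim W}$ be the image under $\Phi$ of the volume element. It is nonzero and skew-symmetric for $s$ in adjacent factors. So each of its terms has exactly $2r+1$ factors in $W_2$. By naturality of the commutativity constraint, moving $u\in W_1$ through $\omega$ by means of $s$ sends $u\otimes\omega$ to $\omega\otimes u$. Hence $\varepsilon^{2r+1}=1$, and $s=\sigma$.

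Every irreducible representation of $\check A$ is a summand of a tensor power of $W$, so $\Phi$ is symmetric. By Tannaka duality it is restriction along some homomorphism $\Gamma\to\SO(W)$. Isomorphic orthogonal representations are isometric, so this homomorphism is conjugate under $\on O(W)$ to the one of Section~2.3. The centralizer of the latter contains $1_{W_1}\oplus-1_{W_2}$, of determinant $-1$. So the two are conjugate under $\SO(W)$.
\end{proof}

\Par{6.2 {\it Proof of Theorem~\ref{local}.}} Choose a normal form on $\cZ$ for each irreducible object of $\Sph_A$, and extend additively. This gives a functor $\Phi:\Sph_A\to\Rep(\Gamma)$ and normal forms $\alpha_\cS:\cS\star\Theta\iso\Phi(\cS)\star\Theta$, functorial in $\cS$. They remain normal on $\cZ^\circ$.

By Proposition~\ref{mult} and Lemma~\ref{normal}, a unique isomorphism $\Phi(\cS)\otimes\Phi(\cS')\iso\Phi(\cS\star\cS')$ carries $\beta$ to $\alpha_{\cS\star\cS'}$ on $\cZ^\circ$. By uniqueness these isomorphisms are functorial. They are associative, because both bracketings carry the triple iterate of $\alpha$ to $\alpha_{\cS\star\cS'\star\cS''}$. So $\Phi$ is monoidal, and $\alpha$ is compatible with its monoidal structure on $\cZ^\circ$ by construction. Proposition~\ref{rigid} identifies $\Phi$ with $\Res$. \hfill$\square$

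\Sec{7. Global theta-lifting}

\Par{7.1} Define $\xi:X\times\Bun_{G,H}\to\cZ$ as follows. A point $(x,M,V)$ goes to the restrictions of $M$ and $V$ to the formal disc at $x$, the discrete lagrangian $\H^0(X-x,M\otimes V)$, and the square root (\ref{root}). Clearly $\xi^*\hbar=c_1(\Omega)$. We use one more property of the theta-sheaf (\cite{LL}, Theorem~3).

\smallskip\noindent(T3) For fixed $x_0\in X$, the pull-back of $\Theta^+\oplus\Theta^-$ to $\Bunt_{G_{2nm}}$ under $\cE\mapsto\H^0(X-x_0,\cE)$ is $\Aut[-\dim\Bun_{G_{2nm}}]$.

\begin{Lm}\label{glob}
The functor $\xi^*$ commutes with the Hecke actions, and
$$
\xi^*(\Theta^+\oplus\Theta^-)[\dim\Bun_{G,H}]\simeq\Qlb\boxtimes\Aut_{G,H}.
$$
\end{Lm}
\begin{proof}
A modification $g$ at $x$ does not change the discrete lagrangian, and it multiplies the line (\ref{root}) by $\cN_g$. The identifications of the squares of these lines agree up to an invertible function on the Hecke stack, multiplicative under composition. Regular functions on $\Bun_{G,H}$ are locally constant, and the Hecke stack is ind-proper over $\Bun_{G,H}$. So this function is locally constant.

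A component of the Hecke stack is determined by the components of $\Bun_{G,H}$ that contain its source and target. Hence the function has the form $v(\mbox{target})/v(\mbox{source})$, with $v$ locally constant on $\Bun_{G,H}$. We remove it by rescaling the isomorphism $\cB^2\simeq\det\RG(X,M\otimes V)$. This does not change $\xi$ or $\tilde\tau$ up to isomorphism, as $v$ has a square root. Now $\xi$ respects the Hecke correspondences and their composition, and base change gives the first assertion.

For the second we must let the point in (T3) move. Over a quasi-compact open substack of $X\times\Bunt_{G_{2nm}}$ put $Z=Nx+Nx_0$ with $N$ large. Consider the lagrangians $\H^0(X,\cE(Z))$ and $\cE/\cE(-Z)$ in $\cE(Z)/\cE(-Z)$. Apply Lemma~\ref{reduce}, with $j=0$, once to $I=\cE(-Nx)/\cE(-Z)$ and once to $I=\cE(-Nx_0)/\cE(-Z)$. This identifies the pull-backs of $\Theta^\pm$ formed at $x$ and at $x_0$. By (T3) they are shifted irreducible perverse sheaves, so they are isomorphic on the whole stack. It remains to pull back by $\tilde\tau$.
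\end{proof}

\Par{7.2 {\it Proof of Theorem~\ref{kernel}.}} All representations of odd orthogonal groups and of $\PGL_2$ are self-dual. So the monoidal functor $\ast\circ\Res$ for $m\le n$, and $\Res\circ\,\ast$ for $m>n$, agrees with $\Res$ on isomorphism classes. By Proposition~\ref{rigid} it is monoidally isomorphic to $\Res$, and we may drop $\ast$ from the statement. Now apply $\xi^*$ to Theorem~\ref{local}, for both signs. By Lemma~\ref{glob} this gives the required isomorphisms over $X\times\Bun_{G,H}$.

On $\cZ$, consider the difference between $\alpha_{\cS\star\cS'}$ and the composition of $\alpha_{\cS'}$ and $\alpha_\cS$. It vanishes on $\cZ^\circ$. If $r=0$ it is a map of perverse sheaves, so it is zero. In general it is divisible by $\hbar$, by the Gysin sequence of $\cZ^\circ\to\cZ$. Its pull-back is therefore divisible by $c_1(\Omega)$. This class vanishes on every open subset $X'\ne X$, and on $X$ in genus one. \hfill$\square$

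\Par{7.3 {\it Proof of Theorem~\ref{lift}.}} Let $p:X\times\Bun_{G,H}\to X\times\Bun_A$ be the projection. Take $T\in\Sph_B$, $\cK\in\D(X\times\Bun_{G,H})$ and $K\in\D(X\times\Bun_B)$. Base change and the projection formula give
$$
p_!\big(((\ast T)\star\cK)\otimes K\big)\simeq p_!\big(\cK\otimes(T\star K)\big).
$$
Indeed, both sides are the direct image of one complex on the product of $\Bun_A$ with the Hecke stack of $B$. The same description for two successive modifications shows that this isomorphism respects convolution. The Hecke functors of $A$ commute with $p_!(\,\cdot\otimes K)$. So applying $p_!(\,\cdot\otimes K)$ to Theorem~\ref{kernel} gives Theorem~\ref{lift}, with its compatibilities. \hfill$\square$

\Par{7.4 {\it Proof of Proposition~\ref{sharp}.}} Take $\cS=\cS'=W$, and put $y=y_W\star1$ and $y'=1\star y_W$. These operators commute, and $\sigma y\sigma=y'+\hbar C$ by Lemma~\ref{fusion}. Hence
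\begin{equation}\label{comm}
[y^{2r},\sigma y\sigma]=\hbar\,[y^{2r},C].
\end{equation}
As $\dim W\ge5$, we have $C=a_0+a_1\sigma+a_2\pi$, where $\pi$ is the bilinear form followed by its inverse.

\Step1 We show that $(a_1,a_2)\ne(0,0)$. Take the cohomology of $W\star W$ equivariant for a maximal torus of $A\rtimes\Gm$, and localize it. At the fixed point $t^\nu$ the determinant bundle has weight $\varphi(\nu)=(\zeta,\nu)+\hbar(\nu,\nu)/2$. Here $(\,,)$ is a nonzero invariant form and $\zeta$ is the generic point of the Cartan subalgebra. As $\nu,\nu'$ run over the weights of $W$, the eigenvalues of $y$ are $\varphi(\nu)$, and those of $y'$ are
$$
\varphi(\nu+\nu')-\varphi(\nu)=\varphi(\nu')+\hbar(\nu,\nu').
$$
So $y'$ has more distinct eigenvalues than $\sigma y\sigma$, and $C$ is not a scalar.

\Step2 Suppose that $\alpha$ as in Theorem~\ref{kernel} is compatible over $X$. Put $\cK=\Qlb\boxtimes\Aut_{G,H}$. By means of $\alpha_W$ we view $y_W$ as an operator on $(W_1\star\cK)\oplus(W_2\otimes\cK)$. Transport (\ref{comm}) by $\alpha_{W\star W}$. By functoriality, $\sigma$ and $C$ act through $W\otimes W$. By compatibility, $y$ acts as $y_W$ on the first factor, and so $\sigma y\sigma$ acts as $y_W$ on the second.

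Take the diagonal block of (\ref{comm}) on the summand $W_2\otimes W_2\otimes\cK$, and restrict it to $X\times\{(M,V)\}$. There $\cK$ is a shifted constant sheaf of rank one. The entries on the left are commutators of classes in $\H^{even}(X)$, so they vanish. Let $Y\in\End(W_2)$ be the diagonal block of $y_W^{2r}$ on a fibre. Since $c_1(\Omega)\ne0$, the operator $Y\otimes1$ commutes with $a_1\sigma+a_2\pi_2$, where $\pi_2$ is the analogue of $\pi$ for $W_2$. This says that $Y$ commutes with $a_1L+a_2\,{}^tL$ for all $L\in\End(W_2)$. So it commutes with all symmetric or with all skew-symmetric operators, and it is a scalar because $\dim W_2\ge3$. But $Y$ has weight $4r>0$. Thus $Y=0$.

\Step3 Choose the $B$-bundle to be the hyperbolic bundle attached to a sum of line bundles of very large degree. Then $\dim\H^0(X,M\otimes V)$ stays constant under the modifications of the $A$-bundle that lie in the support of $W$. By (T1), $\cK$ is constant on this Schubert variety. So the fibre of $W\star\cK$ is $\H^*(\Gr_A,W)$ tensored with the fibre of $\cK$.

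The groups $\H^{\pm2r}(\Gr_A,W)$ are one-dimensional, so they lie in the summand $W_2$. By hard Lefschetz, $y_W^{2r}$ maps one onto the other. Hence $Y\ne0$, a contradiction.

For Theorem~\ref{lift}, take for $K$ the $!$-direct image of $\Qlb$ from the chosen point of $\Bun_B$. Its theta-lift is, up to a shift, the restriction of $\Aut_{G,H}$ to the corresponding copy of $\Bun_A$, and Steps~2 and~3 apply unchanged. \hfill$\square$

\end{document}
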